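\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{maintheorem}{Theorem}
\newtheorem*{restated}{Theorem~\ref{maintheorem:dimension}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\wt}{wt}

\title{Wu classes and the dimension of a rational projective plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  The parity of the Euler characteristic is an obstruction to realizing
  $\Q[x]/\langle x^3\rangle$ as the cohomology ring of a closed smooth
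  manifold. We use it to give a short proof of the theorem of Fowler and Su
  that, above dimension $8$, such a manifold has dimension $8(2^a+2^b)$. The
  proof rests on Wu's formula and on one identity for the series
  $1+z+z^2+z^4+\cdots$ over $\F_2$. It needs neither the signature theorem
  nor Bernoulli numbers.
\end{abstract}

\maketitle

\section{Introduction}
\label{section:introduction}

Let $M$ be a simply-connected closed smooth manifold of dimension $n$. It is a
\textbf{rational projective plane} if
$H^*(M;\Q)\cong\Q[x]/\langle x^3\rangle$, and one would like to know for which
$n$ this can happen. Su \cite{Su} constructed examples with $n=32$ and showed
that $8$ divides $n$ unless $n=4$. Fowler and Su \cite{FS} then proved that
$n/8$ has at most two ones in its binary expansion. Kennard and Su \cite{KS}
built on this restriction to settle all $n\leq 512$; they report that Kreck and
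Zagier did so independently.

The proof in \cite{FS} begins with the Hirzebruch signature theorem. Formulas
of Hirzebruch and Anderson express two coefficients of the
$\mathcal L$-polynomial through Bernoulli numbers. Their $2$-adic valuations
are then estimated using the von Staudt--Clausen theorem and Legendre's
formula, while the case $n\equiv4\pmod 8$ is quoted from \cite[Lemma~3.2]{Su}.
The recent parity results of Li and Lin \cite{LL} for stably almost complex
manifolds use the same kind of calculation.

\subsection*{Main result}

In Section~\ref{section:planes} we prove the dimension restriction, which is
the first main theorem of \cite{FS}, with none of these ingredients. Write
$\wt(k)$ for the number of ones in the binary expansion of $k$.

\begin{maintheorem}[Fowler--Su]\label{maintheorem:dimension}
  If a rational projective plane has dimension $n\geq 8$, then $n=8k$ with
  $\wt(k)\leq 2$. Equivalently, either $n=8$ or $n=8(2^a+2^b)$ for integers
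  $a,b\geq 0$.
\end{maintheorem}

The value $n=8$, realized by $\mathbb{H}P^2$, is not listed separately in the
statement in \cite{FS}, but $\wt(k)\leq2$ is exactly what is proved there.

From \cite{Su,FS} we keep the observation that only two characteristic numbers
can contribute to an odd invariant. We apply it to $\chi(M)=3$ in place of the
signature. Modulo $2$ the Euler characteristic is governed by the series
$1+\sum_{a} z^{2^a}$, and the numbers $2^a+2^b$ appear as the exponents in a
product of two such series. Divisibility by $8$ comes out of the same argument.

The description of the Wu class by a multiplicative sequence goes back to
Hirzebruch \cite{H} and Atiyah--Hirzebruch \cite{AH}. Hoekzema \cite{Ho} has
used Wu classes to restrict the dimensions of manifolds with odd Euler
characteristic, assuming that the low Stiefel--Whitney classes vanish. The
monomials of the universal Wu classes were studied by Stong and Yoshida
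\cite{SY,Y}. We claim no novelty for the statement of
Proposition~\ref{proposition:monomials}, which is the mod $2$ counterpart of
the estimates in \cite{FS} and may well be contained in that earlier work. What
is offered here is its short proof and the resulting route to
Theorem~\ref{maintheorem:dimension}.

\section{Rational projective planes modulo two}
\label{section:planes}

A rational projective plane may have a great deal of $2$-torsion, so the
hypothesis says little about its Stiefel--Whitney classes. Their squares,
however, lift to integral classes, and torsion does not affect integral
characteristic numbers.

Let $M$ be a closed oriented smooth manifold of dimension $4m$. Let $w$ and $v$
be its total Stiefel--Whitney and Wu classes, and put
$c_j=c_j(\tau_M\otimes\C)\in H^{2j}(M;\Z)$. Apart from the splitting principle,
we use three textbook facts.
\begin{enumerate}[(i)]
\item $\chi(M)\equiv\langle w_{4m},[M]\rangle \pmod 2$
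  \cite[Corollary~11.12]{MS}.
\item $\Sq v=w$, and $v_j=0$ for $j>2m$ \cite[\S11, Theorem~11.14]{MS}.
\item $c_j$ reduces modulo $2$ to $w_{2j}(\tau_M\oplus\tau_M)=w_j^2$, and
  $2c_j=0$ for odd $j$ \cite[Problem~14-B and \S15]{MS}.
\end{enumerate}

Define two power series over $\F_2$ by
\[
  y(z)=z+z^2+z^4+z^8+\cdots,\qquad Q(z)=1+y(z).
\]
Since squaring is additive in characteristic $2$,
\begin{equation}\label{eq:y}
  y(z+z')=y(z)+y(z'),\qquad Q(z)\,y(z)=y(z)+y(z^2)=z.
\end{equation}
Let $V=1+V_1+V_2+\cdots$ be the multiplicative sequence of $Q$
\cite[\S19]{MS}. Thus $V_j\in\F_2[u_1,\dots,u_j]$ is homogeneous of degree $j$,
where $\deg u_i=i$, and
\[
  V\Bigl(\prod_i(1+z_i)\Bigr)=\prod_i Q(z_i)
\]
for elements $z_i$ of degree one. Let $r_d\in\F_2$ be the coefficient of $u_d$
in $V_d$, and let $r_{d,d}\in\F_2$ be the coefficient of $u_d^2$ in $V_{2d}$.

\begin{lemma}\label{lemma:euler}
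  $\chi(M)\equiv\langle V_{2m}(c_1,\dots,c_{2m}),[M]\rangle\pmod 2$.
\end{lemma}

\begin{proof}
  For a class $z$ of degree one, \eqref{eq:y} gives $\Sq Q(z)=Q(z+z^2)=1+z$. By
  the splitting principle $\Sq V(w)=w$, and so $V(w)=v$ because $\Sq$ is
  injective. As $\Sq^i v_j=0$ for $i>j$, facts (ii) and (iii) give, modulo $2$,
  \[
    w_{4m}=\Sq^{2m}v_{2m}=v_{2m}^2=V_{2m}(w_1^2,\dots,w_{2m}^2)
    =V_{2m}(c_1,\dots,c_{2m}).
  \]
  Now apply (i).
\end{proof}

Suppose that $M$ is a rational projective plane. Since $x^2\neq0$, the degree
of $x$ is even, say $2m$. Then $n=4m$ and $\chi(M)=3$. The class $c_j$ is
torsion for $j\neq 0,m,2m$, and an integral monomial with a torsion factor
evaluates to zero on $[M]$. Lemma~\ref{lemma:euler} therefore reads
\begin{equation}\label{eq:parity}
  r_{m,m}\langle c_m^2,[M]\rangle+r_{2m}\langle c_{2m},[M]\rangle
  \equiv 1 \pmod 2.
\end{equation}
This congruence is enough for the theorem.

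\begin{restated}
  If a rational projective plane has dimension $n\geq 8$, then $n=8k$ with
  $\wt(k)\leq 2$.
\end{restated}

We first find out when the two coefficients in \eqref{eq:parity} can be
nonzero.

\begin{proposition}\label{proposition:monomials}
  If $r_d\neq0$, then $\wt(d)=1$. If $r_{d,d}\neq0$, then $\wt(d)\leq2$.
\end{proposition}

\begin{proof}
  Let $t$ be a variable of degree one. By homogeneity,
  \[
    F(t):=V(1+t^d)=1+r_d\,t^d+r_{d,d}\,t^{2d}+\cdots
  \]
  is a power series in $t^d$. Multiplicativity gives $V(1+t^{2d})=F(t)^2$, so
  doubling $d$ changes none of $r_d$, $r_{d,d}$ and $\wt(d)$. We may thus
  assume that $d$ is odd.

  Over $\overline{\F}_2$ factor $1+t^d=\prod_{i=1}^d(1+z_i)$, where each $z_i$
  is a scalar multiple of $t$. Then $F(t)=\prod_i Q(z_i)$. Adjoin a variable
  $\eps$ subject to $\eps^3=0$. By \eqref{eq:y},
  \[
    Q(z+\eps z)=Q(z)+\eps z+\eps^2z^2
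    =Q(z)\bigl(1+\eps\,y(z)+\eps^2 z\,y(z)\bigr).
  \]
  Taking the product over $z=z_1,\dots,z_d$ yields
  \begin{equation}\label{eq:key}
    F\bigl((1+\eps)t\bigr)=F(t)\,\bigl(1+\eps A+\eps^2B\bigr),
  \end{equation}
  where
  \[
    A=\sum_i y(z_i),\qquad
    B=\sum_i z_i\,y(z_i)+\sum_{i<j}y(z_i)\,y(z_j).
  \]
  Every exponent of $t$ in $A$ has the form $2^a$, and every exponent of $t$ in
  $B$ has the form $2^a+2^b$. In particular, neither has a constant term.

  Write $A_l$ and $B_l$ for the coefficients of $t^l$ in $A$ and $B$. Both $d$
  and $\binom{2d}{2}=d(2d-1)$ are odd, so comparing the coefficients of
  $\eps t^d$ and of $\eps^2t^{2d}$ in \eqref{eq:key} gives
  \begin{equation}\label{eq:coefficients}
    r_d=A_d,\qquad r_{d,d}=B_{2d}+r_dB_d.
  \end{equation}
  If $\wt(d)>1$ then $A_d=0$, and if $\wt(d)>2$ then $B_d=B_{2d}=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{maintheorem:dimension}]
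  We have $n=4m$ with $m\geq2$, and one of the two terms in \eqref{eq:parity}
  is nonzero modulo $2$. If it is the second, then $m$ is a power of $2$ by
  Proposition~\ref{proposition:monomials}. If it is the first, then
  $\wt(m)\leq2$ by the same proposition; moreover $c_m$ is not torsion, so $m$
  is even by (iii). In both cases $m=2k$ with $\wt(k)\leq 2$.
\end{proof}

\begin{remark}
  The proof applies unchanged to any closed oriented smooth manifold of
  dimension $4m\geq8$ with odd Euler characteristic whose rational cohomology
  lies in degrees $0$, $2m$ and $4m$.
\end{remark}

\begin{remark}
  The congruence \eqref{eq:parity} excludes no further dimensions, because
  $r_{d,d}=1$ whenever $\wt(d)\leq2$. To see this we may again take $d$ odd. For
  $d=1$ we have $F=Q$. For $d=1+2^b$ with $b\geq1$, we have $r_d=0$ and
  $z_i=\zeta_it$, where the $\zeta_i$ are the $d$-th roots of unity. These sum
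  to zero, so \eqref{eq:coefficients} gives
  \[
    r_{d,d}=\sum_{i\neq j}\zeta_i^{2}\zeta_j^{2^{b+1}}
    =\Bigl(\sum_i\zeta_i\Bigr)^{2d}-\sum_i\zeta_i^{2d}=-d=1 .
  \]
  The finer exclusions in \cite{Su,FS,KS}, such as $n=24$ and $n=64$, use the
  signature equation at odd primes, which the present argument does not see.
\end{remark}

\end{document}
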